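\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Mat}{\mathbf{R}^{d\times N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of homogenization for monotone elliptic systems in nonreflexive Musielak--Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Bul\'\i\v cek, Gwiazda, Kalousek and \'Swierczewska-Gwiazda on the periodic homogenization of monotone elliptic systems. The growth of the operator is described by an inhomogeneous anisotropic $\mathcal N$--function $M$, with no $\Delta_2$--condition on $M$ or on its conjugate. The solutions and their fluxes are passed to the limit weakly in $L^1$, and the nonlinear term is identified by taking convex combinations in the pointwise monotonicity inequality. The same argument solves the cell problem and the oscillating problem. The proof also weakens the continuity assumption on $M$ to a comparison of its values at two points, with no convex envelopes.
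\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain and let $N\ge1$. The subject of this paper is the limit $\eps\to0_+$ in the system
\begin{equation}\label{Peps}
\Div A\Big(\frac x\eps,\nabla u^\eps\Big)=\Div F\ \text{ in }\Omega,\qquad u^\eps=0\ \text{ on }\partial\Omega,
\end{equation}
for an unknown $u^\eps:\Omega\to\R^N$. The field $F:\Omega\to\Mat$ is given, and $A:\R^d\times\Mat\to\Mat$ is periodic in the first variable and monotone in the second. Its growth is governed by an $\mathcal N$--function $M(y,\xi)$. The energy spaces therefore vary with $\eps$, and in general they are neither reflexive nor separable.

The classical theory, for instance two-scale convergence \cite{Ng,Al}, predicts that $u^\eps$ tends to the solution of
\begin{equation}\label{Phom}
\Div\hat A(\nabla u)=\Div F\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.
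\end{equation}
Here $\hat A(\xi):=\int_YA(y,\xi+\nabla w_\xi)\dd y$ with $Y:=(0,1)^d$, and $w_\xi$ is the $Y$--periodic solution of the cell problem
\begin{equation}\label{Pcell}
\Div A(y,\xi+\nabla w_\xi)=0.
\end{equation}
Zhikov and Pastukhova \cite{ZP} confirmed this for variable exponent growth. Bul\'\i\v cek, Gwiazda, Kalousek and \'Swierczewska-Gwiazda \cite{BGKS} proved it for general $M$ under a condition of log-H\"older type; see also the monograph \cite{CGSW}. In \cite{BGKS2} they treated discontinuous $M$ when $M$ or its conjugate satisfies the $\Delta_2$--condition.

Our aim is a simpler proof of the theorem of \cite{BGKS}. We keep its outline: unfold the solutions, establish an energy identity for the limit, and conclude by monotonicity. In \cite{BGKS} this outline is supported by a weak$^*$ two-scale calculus in Orlicz spaces, a quoted modular density theorem, an existence theory based on regularized operators and Young measures, a duality formula for the homogenized $\mathcal N$--function, the absence of a Lavrentiev gap in the cell, and a monotonicity argument in which the class of test fields is enlarged in stages. We replace these by two pointwise arguments.

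The first is Lemma~\ref{L:limit}. The monotonicity inequality is linear in the triple formed by the gradient, the flux and the energy density. It therefore survives convex combinations and almost everywhere limits, and Minty's argument \cite{Mi} can be run at a single point, with constant matrices as test fields. The second is Lemma~\ref{L:smooth}, a Jensen inequality for mollifiers, which is the only place where continuity of $M$ is used. Beyond these we need only textbook facts, chiefly the theorems of Dunford--Pettis, Mazur, Vitali and Brouwer.

Both arguments have predecessors. Combining the lemmas of Mazur and Fatou is a classical route to lower semicontinuity \cite[Chapter VIII]{ET}. The affine functions to which we apply it are those whose supremum is the Fitzpatrick function \cite{Fi}, and convex representations of monotone maps were used for homogenization in reflexive spaces in \cite{GMZ,Vi}. H\"ast\"o \cite{Ha} showed, under a differently normalized condition, that an anisotropic Jensen inequality needs no assumption on convex envelopes. Our proof of Lemma~\ref{L:smooth} is a direct variant of his idea of passing to linear growth outside a bounded set. The smoothing near the boundary follows \cite{Go,GSZ}, unfolding is taken from \cite{CDG}, and a direct existence proof in Musielak--Orlicz spaces is given in \cite{CKL}.

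We turn to the assumptions. Conditions involving $y,z\in\R^d$ are required only outside a fixed null set, and $M^*$ is the convex conjugate of $M$ in the second variable. The operator satisfies:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $A(\cdot,\xi)$ is measurable and $A(y,\cdot)$ is continuous;
\item\label{A2} $A(\cdot,\xi)$ is $Y$--periodic;
\item\label{A3} $A(y,\xi)\cdot\xi\ge c\,\big(M(y,\xi)+M^*(y,A(y,\xi))\big)$ for all $\xi$, with a constant $c>0$;
\item\label{A4} $(A(y,\xi)-A(y,\eta))\cdot(\xi-\eta)>0$ for all $\xi\ne\eta$.
\end{enumerate}
The hypotheses on $M$ in \cite{BGKS} are:
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} $M$ is an $\mathcal N$--function, $Y$--periodic in the first variable;
\item\label{M2} $m_1(|\xi|)\le M(y,\xi)\le m_2(|\xi|)$ for some $\mathcal N$--functions $m_1,m_2$;
\item\label{M3} for $0<\delta<\delta_0$, the cell $Y$ is covered by nonoverlapping closed cubes $Q_j^\delta$ of edge $2\delta$ such that, for all $y\in Q_j^\delta$ and all $\xi$,
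\[
M(y,\xi)\le C\max\{|\xi|,G\}^{D/|\log(E\delta)|}\,(M_j^\delta)^{**}(\xi).
\]
Here $M_j^\delta(\xi)$ is the infimum of $M(\cdot,\xi)$ over the concentric cube of edge $4\delta$, and the constants satisfy $C,D,E>0$, $G\ge1$ and $E\delta_0\le\frac12$.
\end{enumerate}
In place of \ref{M3} we shall use only the following consequence of it:
\begin{enumerate}[label=(M3$'$)]
\item\label{M3p} there is $C_0\ge1$ such that $M(y,\xi)\le C_0\,(M(z,\xi)+1)$ whenever $|y-z|^d|\xi|\le1$.
\end{enumerate}
Weak solutions are understood as in \cite{BGKS}; the definitions are recalled in Section~\ref{S:spaces}.

\begin{Theorem}\label{T:main}
Assume \ref{A1}--\ref{A4}, \ref{M1}, \ref{M2}, and either \ref{M3} or \ref{M3p}. Let $F\in L^\infty(\Omega;\Mat)$, and suppose that one of the following holds:
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} $\Omega$ is star-shaped (with respect to a ball);
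\item\label{C2} $N=1$;
\item\label{C3} $W^{1,m_1}(\Omega)\hookrightarrow L^{m_2}(\Omega)$.
\end{enumerate}
Then each of the problems \eqref{Peps}, \eqref{Phom} and \eqref{Pcell} has a unique weak solution, and as $\eps\to0_+$,
\[
u^\eps\wto u\ \text{ in }W^{1,1}_0(\Omega;\R^N),\qquad
A\Big(\frac x\eps,\nabla u^\eps\Big)\wto\hat A(\nabla u)\ \text{ in }L^1(\Omega;\Mat).
\]
\end{Theorem}

The Lipschitz regularity of $\Omega$ is a standing assumption in \cite[Section 2.1]{BGKS} as well. The term ``star-shaped'' is not defined there. The proof of that case refers to the dilation argument of \cite{GSZ}, which is carried out for domains star-shaped with respect to a ball, and we use the term in this sense. Remark~\ref{R:star} extends the convergence to domains that are strictly star-shaped with respect to a single point.

Let us check that \ref{M3} implies \ref{M3p}. Let $\delta:=2|y-z|>0$ and $|\xi|\le(2/\delta)^d$. If $\delta\ge\delta_0$, then $M(y,\xi)\le m_2((2/\delta_0)^d)$. If $\delta<\delta_0$, we may assume by periodicity that $y\in Q_j^\delta$ for some $j$. Then $z$ lies in the concentric cube of edge $4\delta$, so $(M_j^\delta)^{**}\le M(z,\cdot)$ and
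\[
M(y,\xi)\le C\max\{(2/\delta)^d,G\}^{D/|\log(E\delta)|}\,M(z,\xi).
\]
The factor on the right tends to $Ce^{dD}$ as $\delta\to0$, so it is bounded on $(0,\delta_0)$. The same computation derives \ref{M3p} from the pointwise log-H\"older condition (M4) of \cite{BGKS}, imposed on all of $\R^d$. That condition is thus sufficient too, as was expected in \cite{BGKS}.

Section~\ref{S:prelim} contains the definitions, the two lemmas described above and their consequences. Theorem~\ref{T:main} is proved in Section~\ref{S:proof}. The solvability of \eqref{Peps} and \eqref{Pcell} is deduced from the same lemmas in the Appendix.

\section{Preliminaries}\label{S:prelim}

From now on we assume \ref{A1}--\ref{A4}, \ref{M1}, \ref{M2} and \ref{M3p}. We omit target spaces from the notation when they are clear.

\subsection{Function spaces and weak solutions}\label{S:spaces}

An $\mathcal N$--function is a nonnegative Carath\'eodory function $\Phi(x,\xi)$ that is convex and even in $\xi$, vanishes only at $\xi=0$, and for which $\Phi(x,\xi)/|\xi|$ tends to $0$ as $\xi\to0$ and to $\infty$ as $|\xi|\to\infty$. For a bounded open set $X$, the linear space $L^\Phi(X)$ consists of all $P\in L^1(X)$ with $\int_X\Phi(x,\lambda P)<\infty$ for some $\lambda>0$. By Young's inequality
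\[
|\xi\cdot\eta|\le\Phi(x,\xi)+\Phi^*(x,\eta),
\]
the product $S\cdot P$ is integrable whenever $P\in L^\Phi(X)$ and $S\in L^{\Phi^*}(X)$. If $\Phi$ satisfies \ref{M2}, then $m_2^*(|\eta|)\le\Phi^*(x,\eta)\le m_1^*(|\eta|)$, and bounded functions belong to both spaces.

Let $W^{1,1}_{per}(Y)$ be the space of $Y$--periodic functions in $W^{1,1}_{loc}(\R^d;\R^N)$ with mean value zero, and set
\[
V_0^\Phi:=\{v\in W^{1,1}_0(\Omega;\R^N):\nabla v\in L^\Phi(\Omega)\},\quad
V^M_{per}:=\{w\in W^{1,1}_{per}(Y):\nabla w\in L^M(Y)\}.
\]
By the Poincar\'e inequality, the gradient maps $W^{1,1}_0(\Omega)$ and $W^{1,1}_{per}(Y)$ isomorphically onto closed, hence weakly closed, subspaces of $L^1$.

Two $\mathcal N$--functions will play the role of $\Phi$:
\begin{equation}\label{deff}
M^\eps(x,\xi):=M\Big(\frac x\eps,\xi\Big)\qquad\text{and}\qquad
f(\xi):=\inf_{w\in C^\infty_{per}(Y;\R^N)}\int_YM(y,\xi+\nabla w)\dd y.
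\end{equation}
The function $f$ inherits convexity and evenness from $M$. Jensen's inequality and the choice $w=0$ give $m_1(|\xi|)\le f(\xi)\le m_2(|\xi|)$. Hence both $\Phi=M^\eps$ and $\Phi=f$ satisfy \ref{M2}, and
\begin{equation}\label{cont}
\Phi(x,\xi)\le C_0\,(\Phi(x',\xi)+1)\qquad\text{whenever }|x-x'|^d|\xi|\le\theta,
\end{equation}
with $\theta=\eps^d$ and $\theta=1$, respectively.

Weak solutions of \eqref{Peps}, \eqref{Phom} and \eqref{Pcell} are functions $u^\eps\in V_0^{M^\eps}$, $u\in V_0^f$ and $w_\xi\in V^M_{per}$ such that, respectively,
\begin{align}
\int_\Omega A\Big(\frac x\eps,\nabla u^\eps\Big)\cdot\nabla\varphi&=\int_\Omega F\cdot\nabla\varphi&&\text{for all }\varphi\in V_0^{M^\eps},\label{Weps}\\
\int_\Omega\hat A(\nabla u)\cdot\nabla\varphi&=\int_\Omega F\cdot\nabla\varphi&&\text{for all }\varphi\in V_0^f,\label{Whom}\\
\int_YA(y,\xi+\nabla w_\xi)\cdot\nabla\varphi&=0&&\text{for all }\varphi\in V^M_{per}.\label{Wcell}
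\end{align}
Integrability of the integrands is part of the definition.

\subsection{Smoothing and admissible test functions}

Fix $\kappa\in\{0,1\}$ and a nonnegative $\rho\in C_c^\infty(\R^d)$ with $\int\rho=1$. For $0<\delta<\frac12$ and $g\in L^1_{loc}(\R^d)$ put
\[
K_\delta g(x):=\int_{\R^d}\rho(z)\,g\Big(\frac{x-\delta z}{1-\kappa\delta}\Big)\dd z=\int_{\R^d}k_\delta(x,x')\,g(x')\dd x',
\]
where $k_\delta(x,x'):=\big(\frac{1-\kappa\delta}{\delta}\big)^d\rho\big(\frac{x-(1-\kappa\delta)x'}{\delta}\big)$. For $\kappa=0$ this is a convolution, and for $\kappa=1$ it includes a dilation. The function $K_\delta g$ is smooth, and $K_\delta g\to g$ in $L^1_{loc}$ as $\delta\to0$, by the continuity of translations and dilations in $L^1$.

\begin{Lemma}\label{L:smooth}
Let $\Phi=M^\eps$ or $\Phi=f$, and let $U\subset\R^d$ be bounded and open. Suppose that $P$ and $\Phi(\cdot,P)$ are locally integrable on $\R^d$. Then, for all sufficiently small $\delta$,
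\begin{equation}\label{jensen}
\Phi\big(x,\tfrac12K_\delta P(x)\big)\le C_0\big(K_\delta[\Phi(\cdot,P)](x)+1\big)\qquad\text{for a.a. }x\in U.
\end{equation}
Moreover, $\int_US\cdot K_\delta P\to\int_US\cdot P$ as $\delta\to0$ for every $S\in L^{\Phi^*}(U)$.
\end{Lemma}

\begin{proof}
There is $R=R(U,\rho)$ such that, for $x\in U$, the probability density $k_\delta(x,\cdot)$ is bounded by $R\delta^{-d}$ and supported in the ball $B(x,R\delta)$. Put $\Lambda:=\theta(R\delta)^{-d}$. The integral of $|P|$ over $B(x,R\delta)$ tends to zero uniformly in $x\in U$, so $K_\delta|P|\le\Lambda$ on $U$ for small $\delta$.

Let $t:=\max\{1,|P|/\Lambda\}$. Then $|P/t|\le\Lambda$ everywhere and $K_\delta t\le2$ on $U$. For $x\in U$, the measure $\mathrm d\nu:=\frac12t(x')k_\delta(x,x')\dd x'$ thus has mass at most one, and $\frac12K_\delta P(x)=\int(P/t)\dd\nu$. By Jensen's inequality (recall that $\Phi(x,0)=0$) and \eqref{cont},
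\[
\Phi\big(x,\tfrac12K_\delta P(x)\big)\le\int\Phi\Big(x,\frac{P(x')}{t(x')}\Big)\dd\nu\le C_0\int\Big[\Phi\Big(x',\frac{P(x')}{t(x')}\Big)+1\Big]\dd\nu.
\]
Since $t\ge1$, convexity gives $t\,\Phi(x',P/t)\le\Phi(x',P)$, and \eqref{jensen} follows.

For the last claim we scale $S$ so that $\Phi^*(\cdot,S)\in L^1(U)$. By Young's inequality and \eqref{jensen},
\[
\tfrac12|S\cdot K_\delta P|\le\Phi^*(\cdot,S)+C_0\big(K_\delta[\Phi(\cdot,P)]+1\big).
\]
The right-hand side converges in $L^1(U)$, and $S\cdot K_\delta P\to S\cdot P$ in measure. Vitali's theorem completes the proof.
\end{proof}

By linearity, the last claim also holds when only $\Phi(\cdot,\lambda P)$ is locally integrable for some $\lambda>0$. We apply it first in the cell and then in $\Omega$.

\begin{Lemma}\label{L:cell}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $\xi\in\Mat$ and $w\in W^{1,1}_{per}(Y)$,
\[
f(\xi/2)\le C_0\Big(\int_YM(y,\xi+\nabla w)\dd y+1\Big).
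\]
\item Let $S\in L^{M^*}(Y)$ satisfy $\int_YS\cdot\nabla\varphi=0$ for all $\varphi\in C^\infty_{per}(Y;\R^N)$. Then the same holds for all $\varphi\in V^M_{per}$, and $f^*\big(\int_YS\big)\le\int_YM^*(y,S)\dd y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Use Lemma~\ref{L:smooth} with $\Phi=M$, $U=Y$ and $\kappa=0$. Then $K_\delta$ commutes with $\nabla$ and preserves periodicity and mean values. For (i) we may assume that the right-hand side is finite. We integrate \eqref{jensen} over $Y$ with $P=\xi+\nabla w$, and use $\frac12K_\delta w$ as a competitor in \eqref{deff}.

For (ii), if $\varphi\in V^M_{per}$, then $\int_YS\cdot\nabla\varphi=\lim_{\delta\to0}\int_YS\cdot\nabla K_\delta\varphi=0$. Finally, for smooth periodic $w$,
\[
\xi\cdot\int_YS=\int_YS\cdot(\xi+\nabla w)\le\int_YM(y,\xi+\nabla w)+\int_YM^*(y,S).
\]
Take the infimum over $w$, subtract $f(\xi)$, and take the supremum over $\xi$.
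\end{proof}

In \cite{BGKS} the infimum in \eqref{deff} is taken over the norm closure of the smooth periodic functions. By (i), every class between the smooth functions and $W^{1,1}_{per}(Y)$ yields the same space $V_0^f$. So our notion of solution of \eqref{Phom} agrees with the one used there.

\begin{Lemma}\label{L:dir}
Assume one of \ref{C1}--\ref{C3}, and let $\Phi=M^\eps$ or $\Phi=f$. If $S\in L^{\Phi^*}(\Omega)$ satisfies $\int_\Omega S\cdot\nabla v=0$ for all $v\in C_c^\infty(\Omega;\R^N)$, then the same holds for all $v\in V_0^\Phi$.
\end{Lemma}

\begin{proof}
Extend $v\in V_0^\Phi$ by zero. Then $K_\delta\nabla v$ is the gradient of the smooth function $(1-\kappa\delta)K_\delta v$, which vanishes outside the compact set $(1-\kappa\delta)\supp v+\delta\supp\rho$. By Lemma~\ref{L:smooth}, it suffices to choose $\kappa$ and $\rho$ so that this set lies in $\Omega$ for small $\delta$.

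If $\Omega$ is star-shaped with respect to an open ball $B$, then $(1-\delta)\overline\Omega+\delta B\subset\Omega$. We take $\kappa=1$ and $\supp\rho\subset B$.

In the other two cases we may assume that $v\in L^{m_2}(\Omega)$. Under \ref{C2}, it is enough to treat the bounded functions $v_k:=\max\{-k,\min\{v,k\}\}\in V_0^\Phi$, because $S\cdot\nabla v_k=\chi_{\{|v|<k\}}S\cdot\nabla v\to S\cdot\nabla v$ in $L^1(\Omega)$. Under \ref{C3}, we have $|\nabla v|\in L^{m_1}(\Omega)$ and $|v(x)|\le\int_0^{\diam\Omega}|\nabla v(x+se_1)|\dd s$ for a.a. $x\in\Omega$. By Jensen's inequality $v\in W^{1,m_1}(\Omega)$, and so $v\in L^{m_2}(\Omega)$.

Since $\Omega$ is Lipschitz, $\overline\Omega$ is covered by finitely many open sets $U_i$ for which there are open balls $B_i$ with $(\overline\Omega\cap U_i)+\delta B_i\subset\Omega$ for all small $\delta>0$. Choose $\zeta_i\in C_c^\infty(U_i)$ with $\sum_i\zeta_i=1$ on $\overline\Omega$. By \ref{M2},
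\[
\nabla(\zeta_iv)=\zeta_i\nabla v+\nabla\zeta_i\otimes v\in L^\Phi(\Omega).
\]
The first paragraph applies to $\zeta_iv$ with $\kappa=0$ and $\supp\rho\subset B_i$. It remains to sum over $i$.
\end{proof}

\subsection{Weak limits in the monotone relation}

In this subsection $X$ is a bounded open set in a Euclidean space, and $A$, $M$ are defined on $X\times\Mat$ and satisfy \ref{A1}, \ref{A3}, \ref{A4} and \ref{M2}. We shall take $X=Y$, $X=\Omega\times Y$, and $X=\Omega$ with the rescaled functions $A(\cdot/\eps,\cdot)$ and $M^\eps$.

By \ref{A3}, $A(z,0)=0$ and $A(z,\xi)\cdot\xi\ge c\,\big(m_1(|\xi|)+m_2^*(|A(z,\xi)|)\big)\ge0$. Since $m_1$ and $m_2^*$ are superlinear, for every $\alpha>0$ there is $C_\alpha$, depending only on $\alpha$, $c$, $m_1$ and $m_2$, such that
\begin{equation}\label{super}
|\xi|+|A(z,\xi)|\le\alpha\,A(z,\xi)\cdot\xi+C_\alpha.
\end{equation}
In particular, $A$ is essentially bounded when $\xi$ ranges over a bounded set.

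\begin{Lemma}\label{L:limit}
Let $P_k:X\to\Mat$ be measurable, let $S_k:=A(\cdot,P_k)$, and suppose that $\sup_k\int_XS_k\cdot P_k<\infty$. Then, along a subsequence,
\[
P_k\wto P\ \text{ and }\ S_k\wto S\ \text{ in }L^1(X),\qquad\int_XS_k\cdot P_k\to L,
\]
and the limits have the following properties:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $M(\cdot,P)+M^*(\cdot,S)\in L^1(X)$, and hence $S\cdot P\in L^1(X)$;
\item if $L\le\int_XS\cdot P$, then $S=A(\cdot,P)$ a.e. in $X$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{super}, $\int_Z(|P_k|+|S_k|)\le\alpha\int_XS_k\cdot P_k+C_\alpha|Z|$ for every measurable $Z\subset X$. So $P_k$ and $S_k$ are uniformly integrable, and the Dunford--Pettis theorem provides the subsequence, which we do not relabel. By Mazur's lemma there are finite convex combinations $\sum_{k\ge n}\lambda_{nk}(P_k,S_k)$ that converge to $(P,S)$ in $L^1(X)$ and almost everywhere as $n\to\infty$. Put
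\[
e:=\liminf_{n\to\infty}\sum_{k\ge n}\lambda_{nk}\,S_k\cdot P_k.
\]
The terms are nonnegative, so $\int_Xe\le L$ by Fatou's lemma.

At almost every $z\in X$, conditions \ref{A3} and \ref{A4} give, for all $k$ and all $\xi\in\Mat$,
\[
S_k\cdot P_k\ge c\big(M(z,P_k)+M^*(z,S_k)\big),\qquad
S_k\cdot P_k\ge S_k\cdot\xi+A(z,\xi)\cdot(P_k-\xi).
\]
Both right-hand sides are continuous convex functions of $(P_k,S_k)$. Taking the convex combinations and letting $n\to\infty$, we obtain, at almost every $z$ and for all $\xi$,
\begin{equation}\label{pointwise}
e\ge c\big(M(z,P)+M^*(z,S)\big),\qquad e\ge S\cdot\xi+A(z,\xi)\cdot(P-\xi).
\end{equation}
The first inequality proves (i). The second, with $\xi=P(z)$, gives $e\ge S\cdot P$.

If $L\le\int_XS\cdot P$, then $e=S\cdot P$ almost everywhere, and the second inequality in \eqref{pointwise} becomes
\[
(S-A(z,\xi))\cdot(P-\xi)\ge0\qquad\text{for all }\xi\in\Mat.
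\]
Take $\xi=P(z)-s\eta$, divide by $s>0$ and let $s\to0$. This gives $(S-A(z,P))\cdot\eta\ge0$ for every $\eta\in\Mat$, which proves (ii).
\end{proof}

\subsection{The homogenized operator}

The cell problem has a unique weak solution by Theorem~\ref{T:exist}, so $\hat A$ is well defined. We need only one of its properties.

\begin{Lemma}\label{L:mono}
If $\xi\ne\eta$, then $(\hat A(\xi)-\hat A(\eta))\cdot(\xi-\eta)>0$.
\end{Lemma}

\begin{proof}
Write $P_\xi:=\xi+\nabla w_\xi$. Testing both cell problems with $w_\xi-w_\eta$ gives
\[
(\hat A(\xi)-\hat A(\eta))\cdot(\xi-\eta)=\int_Y\big(A(y,P_\xi)-A(y,P_\eta)\big)\cdot(P_\xi-P_\eta)\dd y.
\]
This is positive by \ref{A4}, because $P_\xi-P_\eta$ has the nonzero mean value $\xi-\eta$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

\subsection{Estimates and unfolding}

Let $u^\eps$ be the weak solution of \eqref{Peps}, given by Theorem~\ref{T:exist}, and put $\sigma^\eps:=A(x/\eps,\nabla u^\eps)$. We fix a sequence $\eps\to0_+$ and pass to subsequences without relabelling. Testing \eqref{Weps} with $u^\eps$ and using \eqref{super}, we get
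\[
\int_\Omega\sigma^\eps\cdot\nabla u^\eps=\int_\Omega F\cdot\nabla u^\eps\le\frac12\int_\Omega\sigma^\eps\cdot\nabla u^\eps+C
\]
with $C$ independent of $\eps$. Thus the energies are bounded, and by \eqref{super} the functions $\nabla u^\eps$ and $\sigma^\eps$ are uniformly integrable. Along a subsequence,
\begin{equation}\label{weak}
u^\eps\wto u\ \text{ in }W^{1,1}_0(\Omega),\qquad\sigma^\eps\wto\sigma\ \text{ in }L^1(\Omega),\qquad\int_\Omega\sigma^\eps\cdot\nabla u^\eps\to\int_\Omega F\cdot\nabla u,
\end{equation}
and
\begin{equation}\label{limeq}
\int_\Omega(\sigma-F)\cdot\nabla\varphi=0\qquad\text{for all }\varphi\in C_c^\infty(\Omega;\R^N).
\end{equation}

For a function $g$ on $\Omega$, extended by zero, define its unfolding by
\[
T_\eps g(x,y):=g\big(\eps\lfloor x/\eps\rfloor+\eps y\big),\qquad(x,y)\in\R^d\times Y,
\]
where the integer part is taken in each coordinate. Integration cell by cell shows that $\int_{\R^d\times Y}T_\eps g=\int_\Omega g$ for $g\in L^1(\Omega)$. Put $P^\eps:=T_\eps\nabla u^\eps$ and $S^\eps:=T_\eps\sigma^\eps$. By \ref{A2} and $A(y,0)=0$ we have $S^\eps=A(y,P^\eps)$. Since $S^\eps\cdot P^\eps\ge0$, we also have $\int_{\Omega\times Y}S^\eps\cdot P^\eps\le\int_\Omega\sigma^\eps\cdot\nabla u^\eps$.

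We apply Lemma~\ref{L:limit} on $X=\Omega\times Y$. Along a further subsequence, $P^\eps\wto P$ and $S^\eps\wto S$ in $L^1(\Omega\times Y)$, the function
\[
h(x):=\int_Y\big(M(y,P(x,y))+M^*(y,S(x,y))\big)\dd y
\]
is integrable on $\Omega$, and by \eqref{weak},
\begin{equation}\label{energy}
L:=\lim_{\eps\to0}\int_{\Omega\times Y}S^\eps\cdot P^\eps\le\int_\Omega F\cdot\nabla u.
\end{equation}

\subsection{Identification of the limit}

\textbf{Step 1: Structure of $P$ and $S$.}
Let $\zeta\in C_c^\infty(\Omega)$ and $\psi\in C^\infty_{per}(Y)$ be scalar functions. Then $T_\eps\zeta\to\zeta$ uniformly, and for small $\eps$ the function $T_\eps\zeta$ vanishes outside $\Omega\times Y$. Hence
\begin{equation}\label{twoscale}
\int_\Omega\sigma^\eps\,\zeta(x)\,\psi\Big(\frac x\eps\Big)\dd x=\int_{\Omega\times Y}S^\eps\,(T_\eps\zeta)\,\psi(y)\longrightarrow\int_{\Omega\times Y}S\,\zeta(x)\,\psi(y),
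\end{equation}
and the same holds for $\nabla u^\eps$ and $P$. The choice $\psi=1$ gives
\begin{equation}\label{means}
\sigma=\int_YS\dd y,\qquad\nabla u=\int_YP\dd y.
\end{equation}

Now let $\phi^\eps(x):=\eps\,\zeta(x)\psi(x/\eps)$. Its gradient differs from $\zeta(x)(\nabla\psi)(x/\eps)$ by $O(\eps)$ uniformly. Since $\phi^\eps\to0$ uniformly and $\nabla\phi^\eps$ is bounded, $\nabla\phi^\eps$ tends to zero weakly$^*$ in $L^\infty(\Omega)$. Denote the rows of a matrix by lower indices $i,j\in\{1,\dots,d\}$. By \eqref{Weps} and the symmetry of distributional second derivatives,
\[
\int_\Omega\sum_i(\sigma_i^\eps-F_i)\,\partial_i\phi^\eps=0,\qquad
\int_\Omega\big(\partial_ju^\eps\,\partial_i\phi^\eps-\partial_iu^\eps\,\partial_j\phi^\eps\big)=0.
\]
We pass to the limit by \eqref{twoscale}. As $\zeta$ is arbitrary, we find that for a.a. $x\in\Omega$
\[
\int_Y\sum_iS_i(x,y)\,\partial_i\psi\dd y=0,\qquad
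\int_Y\big(P_j(x,y)\,\partial_i\psi-P_i(x,y)\,\partial_j\psi\big)\dd y=0.
\]
Letting $\psi$ run through a countable $C^1$--dense set, we may take the exceptional set independent of $\psi$.

Thus, for a.a. $x$, the periodic field $S(x,\cdot)$ is divergence free and $P(x,\cdot)$ is curl free. The mollifications of $P(x,\cdot)-\nabla u(x)$ are smooth, periodic, curl free and of mean zero, so they are gradients of periodic functions. Such gradients form a closed subspace of $L^1(Y)$, and therefore
\[
P(x,\cdot)=\nabla u(x)+\nabla_yw^x\qquad\text{for some }w^x\in W^{1,1}_{per}(Y).
\]
Moreover, $w^x\in V^M_{per}$ and $S(x,\cdot)\in L^{M^*}(Y)$ whenever $h(x)<\infty$.

\medskip\noindent
\textbf{Step 2: The energy identity.}
By Step 1, \eqref{means} and Lemma~\ref{L:cell}, we have almost everywhere in $\Omega$
\[
f\big(\tfrac12\nabla u\big)\le C_0(h+1),\qquad f^*(\sigma)\le h,\qquad\int_YS\cdot P\dd y=\sigma\cdot\nabla u.
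\]
Hence $u\in V_0^f$ and $\sigma-F\in L^{f^*}(\Omega)$. Lemma~\ref{L:dir} extends \eqref{limeq} to
\begin{equation}\label{limeq2}
\int_\Omega\sigma\cdot\nabla\varphi=\int_\Omega F\cdot\nabla\varphi\qquad\text{for all }\varphi\in V_0^f.
\end{equation}
Taking $\varphi=u$ and recalling \eqref{energy}, we arrive at
\[
\int_{\Omega\times Y}S\cdot P=\int_\Omega\sigma\cdot\nabla u=\int_\Omega F\cdot\nabla u\ge L.
\]

\medskip\noindent
\textbf{Step 3: Conclusion.}
Lemma~\ref{L:limit}(ii) now yields $S=A(y,P)$ a.e. in $\Omega\times Y$. By Step 1 and Lemma~\ref{L:cell}(ii), for a.a. $x$ the function $w^x$ is the weak solution of the cell problem with $\xi=\nabla u(x)$. So \eqref{means} reads $\sigma=\hat A(\nabla u)$, and \eqref{limeq2} says that $u$ is a weak solution of \eqref{Phom}.

If $\tilde u$ is another weak solution, we test both equations with $u-\tilde u$ and obtain $\nabla u=\nabla\tilde u$ from Lemma~\ref{L:mono}. The limits in \eqref{weak} therefore do not depend on the subsequence, and the whole family converges. \qed

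\begin{Remark}\label{R:star}
Suppose that the weak solutions $u^\eps$ are given, as in the statement in \cite{BGKS}. Then \ref{C1} may be relaxed to strict star-shapedness with respect to one point $x_0$, that is, $(1-\delta)\overline\Omega+\delta x_0\subset\Omega$ for $0<\delta<1$. Indeed, this section uses Lemma~\ref{L:dir} only for $\Phi=f$. For this function \eqref{jensen} follows from the ordinary Jensen inequality, whatever $\rho$ is. We may thus let $\rho$ depend on $\delta$, with support in so small a ball about $x_0$ that $(1-\delta)\overline\Omega+\delta\supp\rho\subset\Omega$.

If $\partial\Omega$ contains segments of rays from $x_0$, dilation does not produce compact supports, here or in \cite{BGKS}. We make no claim for such domains unless one of \ref{C1}--\ref{C3} holds. See \cite{KRS} for what is known about the approximation of vector-valued functions on general Lipschitz domains.
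\end{Remark}

\appendix
\section{Solvability of the cell problem and of the oscillating problem}

\begin{Theorem}\label{T:exist}
For every $\xi\in\Mat$, problem \eqref{Pcell} has a unique weak solution. If $F\in L^\infty(\Omega;\Mat)$ and one of \ref{C1}--\ref{C3} holds, then \eqref{Peps} has a unique weak solution for every $\eps>0$.
\end{Theorem}

\begin{proof}
We treat both problems at once. For \eqref{Pcell}, let $X=Y$, $V=V^M_{per}$ and $F=0$, and let $\mathcal D$ consist of the smooth periodic functions of mean zero. For \eqref{Peps}, let $X=\Omega$, $V=V_0^{M^\eps}$, $\xi=0$ and $\mathcal D=C_c^\infty(\Omega;\R^N)$, and write $A$, $M$ for the rescaled functions. In both cases we seek $w\in V$ such that
\[
\int_X\big(A(\cdot,\xi+\nabla w)-F\big)\cdot\nabla\varphi=0\qquad\text{for all }\varphi\in V.
\]
Uniqueness follows from \ref{A4} by testing with the difference of two solutions.

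For existence, choose increasing finite-dimensional subspaces $\mathcal D_k\subset\mathcal D$ whose union is dense in $\mathcal D$ for the norm $\|\nabla\varphi\|_\infty$. For $w\in\mathcal D_k$, put $P:=\xi+\nabla w$ and $S:=A(\cdot,P)$. Since $F\cdot\xi=0$, inequality \eqref{super} gives
\begin{equation}\label{coerc}
\int_X(S-F)\cdot\nabla w=\int_X(S\cdot P-S\cdot\xi-F\cdot P)\ge\frac12\int_XS\cdot P-C,
\end{equation}
with $C$ independent of $w$ and $k$. By \eqref{super} again, the right-hand side is positive when $\|\nabla w\|_1$ is large. Also, the map $w\mapsto S$ is continuous from $\mathcal D_k$ to $L^1(X)$, by dominated convergence.

A continuous vector field on a Euclidean space that points outwards on a large sphere has a zero, by Brouwer's theorem. Hence there is $w_k\in\mathcal D_k$ whose fields $P_k$, $S_k$ satisfy
\[
\int_X(S_k-F)\cdot\nabla\varphi=0\qquad\text{for all }\varphi\in\mathcal D_k.
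\]
With $\varphi=w_k$, \eqref{coerc} shows that $\int_XS_k\cdot P_k=\int_X(S_k\cdot\xi+F\cdot P_k)$ and that these numbers are at most $2C$.

Lemma~\ref{L:limit} provides weak limits $P\in L^M(X)$ and $S\in L^{M^*}(X)$ along a subsequence. Since gradients form a weakly closed subspace, $P=\xi+\nabla w$ with $w\in V$. The identity $\int_X(S-F)\cdot\nabla\varphi=0$ holds for $\varphi\in\mathcal D$, and hence for all $\varphi\in V$ by Lemma~\ref{L:cell} or Lemma~\ref{L:dir}. Taking $\varphi=w$, we get
\[
\int_XS\cdot P=\int_X(S\cdot\xi+F\cdot P)=\lim_{k\to\infty}\int_XS_k\cdot P_k.
\]
By Lemma~\ref{L:limit}(ii), $S=A(\cdot,\xi+\nabla w)$, so $w$ is the required solution.
\end{proof}

\end{document}
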